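\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\argmax}{argmax}
\newcommand{\fopt}{f^{\mathrm{opt}}}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\DontPrintSemicolon

\usepackage{hyperref}

\begin{document}

\title{A short proof for the robust bilevel continuous knapsack
  problem with interval uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the robust bilevel continuous knapsack problem, a leader sets the
  capacity of a knapsack, which is then filled by a follower whose
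  profits she knows only up to an uncertainty set. Buchheim and Henke
  proved that an optimal capacity can be found in
  $\mathcal{O}(n^2\log n)$ time if each of the $n$ profits ranges over
  an interval. We give a short, self-contained proof, which also
  lowers the bound to $\mathcal{O}(n^2)$. The possible responses of
  the follower form an increasing sequence of $n$ boxes. An exchange
  between two boxes shows that the leader's objective function can be
  built on a stack, so that no algorithm for general lower envelopes
  is needed. The optimistic setting follows from the pessimistic one
  by translating the uncertainty set. We also shorten the proof that
  the problem is NP-hard when each profit has two possible values.
\end{abstract}

\section{Introduction}

In a bilevel optimization problem, a leader has to anticipate how a
follower will respond to her decision. If she is unsure about his
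objective function, the robust approach lets her plan for the worst
objective in a given uncertainty set; see~\cite{survey} for an
overview. This can be costly even when each coefficient varies in an
interval of its own: such uncertainty can turn an NP-equivalent
bilevel problem into a $\Sigma_2^{\mathrm{P}}$-hard one~\cite{BHH}.

Buchheim and Henke~\cite{BH} studied this model for the bilevel
continuous knapsack problem, in which the leader's only decision is
the capacity. Their main algorithmic result is that interval
uncertainty can be handled in $\mathcal{O}(n^2\log n)$ time for $n$
items. They contrast it with several hardness results, the first of
which concerns an adversary who is restricted to the endpoints of the
intervals. Henke~\cite{Henke} later extended their ideas to a bilevel
selection problem and found a pseudopolynomial algorithm for this hard
case; see also the thesis~\cite{thesis}. A stochastic version of the
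problem is treated in~\cite{BHI}.

The proof for intervals in~\cite{BH} encodes the follower's solutions
as fractional prefixes of linear extensions of an interval order.
Adapting a method of Woeginger~\cite{Woeginger}, it verifies one
algorithm for a fixed capacity and a second one for all capacities.
The latter produces up to $n$ piecewise linear functions, whose
minimum is computed by Hershberger's algorithm for the lower envelope
of arbitrary line segments~\cite{Hershberger}. For an optimistic
follower, modifications of both algorithms are sketched in a separate
case distinction.

We use the same $n$ functions, up to the treatment of ties, and claim
no novelty for them. However, we obtain them directly from the
follower's optimality condition, as value functions of $n$ boxes. Our
main observation is that both corners of these boxes move upwards from
one box to the next. As a consequence, each function crosses the
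minimum of its predecessors only once, and taking the minimum just
means replacing the end of a list. This removes the interval orders,
the fractional prefixes, and the envelope algorithm from the proof,
and it saves the logarithmic factor. The optimistic setting needs
neither a new algorithm nor a case distinction. We are not aware of an
earlier quadratic bound for the problem.

The tools behind these steps are classical. Our exchange argument is
of the kind used in lattice programming~\cite{Topkis}, and it yields a
Monge inequality~\cite{Monge}. The stack is analyzed as in Graham's
scan~\cite{Graham} and in dynamic programming with Monge
costs~\cite{GalilGiancarlo}. Adding a small multiple of the leader's
objective to that of the follower is an idea of Molodtsov;
see~\cite{LoridanMorgan}. Ties are also resolved by perturbation
in~\cite{BHI}.

After fixing the notation in Section~\ref{sec_problem}, we prove the
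result for intervals in Section~\ref{sec_interval}.
Section~\ref{sec_discrete} contains the shorter hardness proof, and
Section~\ref{sec_conclusion} some final comments.

\section{Problem formulation}\label{sec_problem}

An instance consists of item sizes $a\in\mathbb{R}^n_{>0}$, the
leader's item values $d\in\mathbb{R}^n$, bounds
$0\le b^-\le b^+\le\sum_{i=1}^n a_i$, and a set
$U\subseteq\mathbb{R}^n_{>0}$ of possible profit vectors. We call
$a^\top x$ the \emph{size} of a packing $x\in[0,1]^n$. For a capacity
$b\in[0,\sum_{i=1}^n a_i]$ and profits $c>0$, the follower picks an
element of
\[
  X(c,b):=\argmax\{c^\top x\colon a^\top x\le b,\ x\in[0,1]^n\}\;.
\]
Since $c>0$, each of these packings has size exactly $b$. In
particular, a price $\delta$ per unit of capacity, as allowed
in~\cite{BH}, can be absorbed by replacing $d$ with $d-\delta a$. In
the \emph{pessimistic} and the \emph{optimistic} setting,
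respectively, the leader maximizes
\[
  f(b):=\min_{c\in U}\ \min_{x\in X(c,b)}d^\top x
  \qquad\text{or}\qquad
  \fopt(b):=\min_{c\in U}\ \max_{x\in X(c,b)}d^\top x
\]
over $b\in[b^-,b^+]$. We think of $c$ as being chosen by an adversary.
The proofs will show that the minima are attained for the sets $U$
considered here. Running times count arithmetic operations and
comparisons.

The only algorithm we rely on, apart from sorting, is Dantzig's greedy
rule~\cite{Dantzig}: to fill a prescribed capacity exactly and at
minimum cost $d^\top x$, pack the available items in nondecreasing
order of $d_i/a_i$, the last one possibly fractionally.

\section{Interval uncertainty}\label{sec_interval}

Let $U=[c_1^-,c_1^+]\times\dots\times[c_n^-,c_n^+]$ with
$0<c^-\le c^+$. The ratio $c_i/a_i$ then ranges from
$\ell_i:=c_i^-/a_i$ to $u_i:=c_i^+/a_i$. We number the items such that
$u_1\ge\dots\ge u_n$, breaking ties arbitrarily, and first deal with
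the pessimistic setting.

\subsection{Solving the adversary's problem}

For $k\in\{1,\dots,n\}$, define
\[
  L_k:=\{i\colon \ell_i>u_k\}\;,\qquad
  Q_k:=\{x\in[0,1]^n\colon x_i=1\text{ for }i\in L_k,\
  x_i=0\text{ for }i>k\}\;.
\]
By the numbering of the items, we have
\begin{equation}\label{eq_nested}
  L_1=\emptyset\qquad\text{and}\qquad
  L_{k-1}\subseteq L_k\subseteq\{1,\dots,k-1\}\quad\text{for }k\ge2\;.
\end{equation}

\begin{lemma}\label{lem_boxes}
  A packing $x$ of size $b$ belongs to $X(c,b)$ for some $c\in U$ if
  and only if $x\in Q_1\cup\dots\cup Q_n$.
\end{lemma}

\begin{proof}
  Let $x\in X(c,b)$ with $c\in U$. If $x=0$, then $x\in Q_1$.
  Otherwise, let $k$ be the largest index with $x_k>0$. Each
  $i\in L_k$ satisfies $c_i/a_i>c_k/a_k$. Hence $x_i=1$, or else the
  follower would gain by moving capacity from item $k$ to item $i$.
  This shows $x\in Q_k$.

  Conversely, let $x\in Q_k$ and choose each $c_i/a_i$ as the point of
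  $[\ell_i,u_i]$ closest to $u_k$. Then $c_i-u_ka_i$ is positive only
  if $i\in L_k$, where $x_i=1$, and negative only if $i>k$, where
  $x_i=0$. Thus, among all packings $y$ of size at most $b$, the
  packing $x$ maximizes both $(c-u_ka)^\top y$ and $u_ka^\top y$, and
  therefore also their sum $c^\top y$.
\end{proof}

With the convention $\min\emptyset=\infty$, we set
\[
  g_k(b):=\min\{d^\top x\colon x\in Q_k,\ a^\top x=b\}\;,\qquad
  h_k:=\min\{g_1,\dots,g_k\}\;.
\]
Lemma~\ref{lem_boxes} says that $f=h_n$. The function $g_k$ is finite
exactly between $\alpha_k:=\sum_{i\in L_k}a_i$ and
$\beta_k:=\sum_{i=1}^k a_i$. By the greedy rule, its graph is the
polygonal path that starts at $\sum_{i\in L_k}(a_i,d_i)$ and has the
edge vectors $(a_i,d_i)$, $i\in\{1,\dots,k\}\setminus L_k$, in
nondecreasing order of slope. Since~\eqref{eq_nested} gives
$\alpha_1=0$ and $\alpha_k\le\beta_{k-1}$, the function $h_k$ is
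finite exactly on $[0,\beta_k]$.

\subsection{Solving the leader's problem}

We compute $h_1,\dots,h_n$ in this order. The next lemma is the key
step.

\begin{lemma}\label{lem_exchange}
  For $k\ge2$, the difference $g_k-h_{k-1}$ is nonincreasing on
  $[\alpha_k,\beta_{k-1}]$, nonnegative at $\alpha_k$, and nonpositive
  at $\beta_{k-1}$.
\end{lemma}

\begin{proof}
  Let $\alpha_k\le b<b'\le\beta_{k-1}$. Choose $x\in Q_j$, $j<k$,
  attaining $h_{k-1}(b')$, and $y\in Q_k$ attaining $g_k(b)$. Taking
  maxima and minima componentwise, let $z:=\max\{x-y,0\}$. From
  $L_j\subseteq L_k$ and $j<k$, we get
  \[
    x-z=\min\{x,y\}\in Q_j\;,\qquad y+z=\max\{x,y\}\in Q_k\;.
  \]
  As $a^\top z\ge a^\top(x-y)=b'-b$, there is a $\theta\in(0,1]$ with
  $\theta a^\top z=b'-b$. By convexity, $x-\theta z$ is a point of
  $Q_j$ of size $b$, and $y+\theta z$ is a point of $Q_k$ of size
  $b'$. Hence
  \[
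    h_{k-1}(b)+g_k(b')\le d^\top x+d^\top y=h_{k-1}(b')+g_k(b)\;,
  \]
  which is the claimed monotonicity.

  The only point of size $\alpha_k$ in $Q_k$ is the incidence vector
  of $L_k$, and the only point of size $\beta_{k-1}$ in
  $Q_1\cup\dots\cup Q_{k-1}$ is the incidence vector of
  $\{1,\dots,k-1\}$. By~\eqref{eq_nested}, both vectors lie in
  $Q_{k-1}\cap Q_k$. This gives the two signs.
\end{proof}

Algorithm~\ref{alg_leader} stores each piecewise linear function as
the list of its vertices, ordered from left to right.

\begin{algorithm}[htb]
  \caption{Computing an optimal capacity}\label{alg_leader}
  \Input{$a$, $d$, $b^-$, $b^+$, $\ell$, and $u$, with
    $u_1\ge\dots\ge u_n$}
  \Output{a maximizer of $f$ over $[b^-,b^+]$}
  $h:=g_1$\;
  \For{$k=2,\dots,n$}{
    scanning leftwards from $\beta_{k-1}$, find the first point
    $\tau$ with $h(\tau)=g_k(\tau)$\;
    to the right of $\tau$, replace $h$ by $g_k$\;
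  }
  \Return{a maximizer of $h$ among $b^-$, $b^+$, and the vertices
    between them}\;
\end{algorithm}

\begin{theorem}\label{thm_pess}
  In the pessimistic setting with interval uncertainty,
  Algorithm~\ref{alg_leader} computes the function $f$ and an optimal
  capacity in $\mathcal{O}(n^2)$ time.
\end{theorem}

\begin{proof}
  Suppose that iteration $k$ starts with $h=h_{k-1}$ and that this
  function is continuous and piecewise linear on $[0,\beta_{k-1}]$, as
  is the case for $k=2$. By Lemma~\ref{lem_exchange}, the point
  $\tau\in[\alpha_k,\beta_{k-1}]$ exists, and $h_k$ equals $h_{k-1}$
  on $[0,\tau]$ and $g_k$ on $[\tau,\beta_k]$. So the iteration ends
  with $h=h_k$, which is again continuous and piecewise linear. We
  finally obtain $h=h_n=f$, and the last line returns a maximizer.

  After sorting the items once by $u_i$ and once by $d_i/a_i$, each
  $g_k$ can be listed in $\mathcal{O}(n)$ time. The scan visits the
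  vertices of $h$ and $g_k$ from right to left until $g_k-h\ge0$,
  spending constant time on each. Between consecutive visited points,
  $g_k-h$ is linear, so that $\tau$ results from one linear equation.
  All visited vertices of $h$, except possibly the last, lie to the
  right of $\tau$ and are deleted. An iteration thus takes
  $\mathcal{O}(n)$ time plus constant time per deleted vertex. It
  inserts at most $n+1$ vertices, so there are only $\mathcal{O}(n^2)$
  insertions and deletions in total.
\end{proof}

Every piece of $h$ is part of a piece of some $g_k$. If we store with
it the equation of that line, then all numbers occurring for rational
input have polynomial encoding length.

\subsection{The optimistic setting}

Let $s_i:=d_i/a_i$. For $\varepsilon>0$, the translate
$U+\varepsilon d$ is again an interval uncertainty set, with ratio
bounds $\ell_i+\varepsilon s_i$ and $u_i+\varepsilon s_i$. For all
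sufficiently small $\varepsilon$, these bounds are positive, and they
compare with each other as the pairs $(\ell_i,s_i)$ and $(u_i,s_i)$ do
lexicographically. The numbering of the items and the sets $L_k$ are
determined by such comparisons alone. By Lemma~\ref{lem_boxes}, the
pessimistic objective function for $U+\varepsilon d$ is therefore one
and the same function $\tilde f$ for all small $\varepsilon>0$.

\begin{lemma}\label{lem_opt}
  We have $\fopt=\tilde f$.
\end{lemma}

\begin{proof}
  Fix $b$ and consider any $c\in U$. The follower's feasible polytope
  has finitely many vertices, so one of them, say $x$, lies in
  $X(c+\varepsilon d,b)$ for arbitrarily small $\varepsilon>0$. Then
  $\tilde f(b)\le d^\top x$, and passing to the limit gives
  $x\in X(c,b)$. Hence $\tilde f(b)\le\max_{y\in X(c,b)}d^\top y$ for
  every $c\in U$.

  To see that equality holds for some $c$, fix a small $\varepsilon>0$
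  and choose $c\in U$ and $x\in X(c+\varepsilon d,b)$ with
  $d^\top x=\tilde f(b)$. Every $y\in X(c,b)$ satisfies
  $\varepsilon d^\top(x-y)\ge c^\top(y-x)\ge0$, and thus
  $d^\top y\le\tilde f(b)$.
\end{proof}

It is thus enough to run Algorithm~\ref{alg_leader} with lexicographic
comparisons of the ratio bounds. No value of $\varepsilon$ has to be
computed. Together with Theorem~\ref{thm_pess}, we arrive at

\begin{theorem}\label{thm_main}
  Under interval uncertainty, an optimal solution of the robust
  bilevel continuous knapsack problem and its value can be computed in
  $\mathcal{O}(n^2)$ time, in both the pessimistic and the optimistic
  setting.
\end{theorem}

The following example shows that no algorithm listing the whole
function $f$ can be asymptotically faster.

\begin{example}\label{ex_quadratic}
  Let $n=3m$. Take $m$ items of size $1$ with values $1,\dots,m$ and
  ratio interval $[1,2m]$. Add $2m$ items of size $m$ with fixed
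  ratios $2m,\dots,1$ and values alternating between $-m^2$ and $m^2$,
  starting with $-m^2$. By Lemma~\ref{lem_boxes}, the adversary can
  combine any packing of the first group with any greedy packing of
  the second. So $f(b)=\min\{G(t)+Z(r)\colon t+r=b\}$, where $G$ has
  the slopes $1,\dots,m$ on $[0,m]$ and $Z$ is a zigzag function with
  slopes $\pm m$. Let $v$ be one of the $m$ local minimizers of $Z$.
  For $|r-v|\le m$, we have $Z(r)=Z(v)+m|r-v|$. As no slope of $G$
  exceeds $m$, it follows that $f(v+t)=Z(v)+G(t)$ for $t\in[0,m]$.
  Hence $f$ has at least $m^2=n^2/9$ linear pieces.
\end{example}

\section{Discrete uncorrelated uncertainty}\label{sec_discrete}

We now restrict the adversary to the endpoints of the intervals. The
following result is also due to Buchheim and Henke~\cite{BH}. Like
them, we reduce from subset sum and use two additional items. We place
these two next to each other in the follower's order, so that their
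effects cancel unless the target sum is met exactly.

\begin{theorem}\label{thm_hard}
  Let $U$ be given as a product of $n$ two-element sets. Then it is
  NP-hard to find an optimal capacity, and also to evaluate the
  leader's objective function, in both the pessimistic and the
  optimistic setting.
\end{theorem}

\begin{proof}
  Given positive integers $w_1,\dots,w_m$ and $W\le\sum_{i=1}^m w_i$,
  it is NP-hard to decide whether $w(S):=\sum_{i\in S}w_i$ equals $W$
  for some $S\subseteq\{1,\dots,m\}$~\cite{GareyJohnson}. Define
  \[
    a:=(2w_1,\dots,2w_m,1,1)^\top,\qquad
    d:=(2w_1,\dots,2w_m,-1,3)^\top,
  \]
  and $[b^-,b^+]:=[2W,2W+1]$. Let the possible ratios $c_i/a_i$ be
  $\{1,6\}$ for $i\le m$, $\{4,5\}$ for $i=m+1$, and $\{2,3\}$ for
  $i=m+2$. The adversary thus selects an arbitrary set
  $S\subseteq\{1,\dots,m\}$ of items with ratio $6$. The follower
  packs first $S$, then item $m+1$, then item $m+2$, and then the
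  rest.

  For $b=2W+t$ with $t\in[0,1]$, the leader receives
  $d^\top x=b-2(x_{m+1}-x_{m+2})$. The pair $(x_{m+1},x_{m+2})$ equals
  $(1,1)$ if $w(S)<W$, it equals $(t,0)$ if $w(S)=W$, and it equals
  $(0,0)$ if $w(S)>W$. In either setting, her objective function is
  therefore $2W-t$ for a yes instance and $2W+t$ for a no instance.
  The unique optimal capacity is $b^-$ in the first case and $b^+$ in
  the second. The value at $b^+$ distinguishes the two cases as well.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

The tractability of interval uncertainty rests on two facts: the
follower's responses form $n$ boxes, and these boxes increase. The
first fact evaluates the leader's objective function, and the second
one lets us assemble it in quadratic time. With two-element sets in
place of intervals, the first fact fails, because an item can then no
longer be given the ratio of the critical item. We have not revisited
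the results of~\cite{BH} on explicitly listed scenarios, simplices,
and norm balls. Example~\ref{ex_quadratic} only concerns algorithms
that output all of $f$, so it does not exclude finding an optimal
capacity in subquadratic time.

\end{document}
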